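\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\CP}{CP}

\begin{document}
\title{The Exact Order of the Anti-power Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fici, Restivo, Silva, and Zamboni showed that there is a least integer $N(\ell,k)$ such that every word of that length contains an $\ell$-power or a $k$-anti-power, and they asked how these numbers grow. The published bounds place $N(k,k)$ between constant multiples of $k^2$ and $k^5$. We prove that $N(k,k)$ has order
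\[k^4\sqrt{\log\log k\cdot\log\log\log\log k}.\]
More generally, for each fixed $\varepsilon>0$, we determine $N(\ell,k)$ up to a constant factor for all $\ell\geq k^\varepsilon$. The order is the same over every alphabet with at least two letters.
\end{abstract}

\maketitle

\section{Introduction}
An \emph{$\ell$-power} is a word $u^\ell$ with $u$ nonempty. A \emph{$k$-anti-power} is a concatenation of $k$ pairwise distinct words of equal length, which we call its \emph{blocks}. Since the work of Thue \cite{Thue}, it has been known that arbitrarily long words can avoid powers. Fici, Restivo, Silva, and Zamboni \cite{FRSZ} introduced anti-powers and discovered that a long word cannot avoid both kinds of factor. The following numbers measure this phenomenon.

\begin{definition}
Let $N(\ell,k)$ be the least $N$ such that every word of length $N$, over any alphabet, has a factor that is an $\ell$-power or a $k$-anti-power. Define $N_2(\ell,k)$ in the same way using only binary words.
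\end{definition}

\begin{remark}
Both functions are nondecreasing in each variable, and $N_2(\ell,k)\leq N(\ell,k)$.
\end{remark}

For particular words, much is known about how soon an anti-power appears. Let $AP(x,k)$ be the set of $m$ for which the first $km$ letters of $x$ form a $k$-anti-power. Defant \cite{Defant} proved that $\min AP(x,k)$ has order $k$ when $x$ is the Thue-Morse word, and he asked what happens for other words. His estimates were refined in \cite{Narayanan,Gaetz}, and linear bounds for other morphic words appear in \cite{BD,Garg,Postic}.

For arbitrary words, Fici et al.\ proved that $k^2-1\leq N(k,k)\leq k^3\binom k2$ and left the growth of $N(\ell,k)$ as an open problem. Burcroff \cite{Burcroff} improved these bounds to $2k^2-2k$ and $(k^3-k^2+k)\binom k2$. Off the diagonal, Riasat \cite{Riasat} gave an upper bound of order $\ell k^4$. Fleischer, Riasat, and Shallit \cite{FRS} proved that $N_2(\ell,k)\geq(2k-4)\ell$ for large $\ell$, and they conjectured that this is sharp up to an additive function of $k$.

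To state our results, put $A(x)=\log\log x$ for $x\geq e^e$ and $A(x)=1$ otherwise, and let $B(x)=A(A(x))$. With $A=A(k)$, $B=B(k)$, and $\lambda=\min\{\ell,k\}$, define
\[\Phi(\ell,k)=\ell k^2+k^3\min\left\{\lambda A,\ \ell+\sqrt{\lambda kAB}\right\}.\]
We prove the following for integers $\ell,k\geq3$.
\begin{itemize}
\item $N(\ell,k)\ll_\varepsilon\Phi(\ell,k)$ whenever $\ell\geq k^\varepsilon$ (Theorem \ref{ThmUpper}).
\item $N_2(\ell,k)\gg\Phi(\ell,k)$ for all $\ell$ and $k$ (Theorem \ref{ThmLower}).
\item In particular, $N(k,k)\asymp N_2(k,k)\asymp k^4\sqrt{\log\log k\cdot\log\log\log\log k}$ for large $k$.
\end{itemize}
As $\ell$ increases, the order of $N(\ell,k)$ therefore passes through six regimes:
\[N(\ell,k)\asymp_\varepsilon\begin{cases}
\ell k^3A, & k^\varepsilon\leq\ell\leq kB/A;\\
k^3\sqrt{\ell kAB}, & kB/A\leq\ell\leq k;\\
k^4\sqrt{AB}, & k\leq\ell\leq k\sqrt{AB};\\
\ell k^3, & k\sqrt{AB}\leq\ell\leq kA;\\
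k^4A, & kA\leq\ell\leq k^2A;\\
\ell k^2, & k^2A\leq\ell.
\end{cases}\]
The last line shows that the conjecture in \cite{FRS} fails for large $k$. Our construction also yields a cube-free binary word $x$ with $\min AP(x,k)\gg k^2\log\log k$ (Corollary \ref{CorPrefix}), in contrast with the Thue-Morse word.

The iterated logarithms come from two appearances of the ratio $h/\varphi(h)$, whose maximal order is $\log\log h$. A long word that avoids $k$-anti-powers must contain a long factor with a period $O(k^2A)$. That factor must avoid $k$-anti-powers too, and this forces a second layer of periodic factors inside it. Near the diagonal, the periods in the second layer are about $k$ times a power of $A$, and they contribute the factor $\log\log A=B$. Section 3 shows that this structure is forced, and Section 4 builds words that have it. We do not obtain a matching upper bound when $\ell=k^{o(1)}$; that range is discussed in Section 5.

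\section{Periods and Sieves: Background and Notation}
We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$. Positions in a word are numbered from $0$. A word has \emph{period} $q$ if any two of its letters at distance $q$ are equal; periods need not be minimal. The theorem of Fine and Wilf \cite{FW} implies that a word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$. The next lemma records two standard consequences.

\begin{lemma}\label{LemOcc}
Let $U$ be a word of length $2M$ with least period $q$.
\begin{enumerate}[(i)]
\item If two occurrences of $U$ start at distance less than $M$, then $q$ divides that distance.
\item If $q\leq M/2$, then every factor of $U$ of length $M$ has least period $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the distance $q'$ is a period of $U$, and $q\leq q'<M$. Thus $\gcd(q,q')$ is a period, so it equals $q$. In (ii), a factor of length $M$ with a period $q'<q$ has period $\gcd(q,q')$. It contains a rotation of the first $q$ letters of $U$, so $U$ has period $\gcd(q,q')$ as well. This is a contradiction.
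\end{proof}

The anti-power used in the next proof also appears in \cite{Burcroff}.

\begin{lemma}\label{LemPeriod}
Suppose $w$ avoids $\ell$-powers and $k$-anti-powers, and let $M\geq k\ell$. Every factor of $w$ of length $2M$ has least period at least $M/\min\{\ell,k\}$.
\end{lemma}
\begin{proof}
Let $q$ be the least period of such a factor. There is no $\ell$-power, so $q>2M/\ell\geq k$. The $q$ rotations of the first $q$ letters are distinct. If $2M\geq k(q+1)$, then the first $k$ blocks of length $q+1$ begin with $k$ different rotations and form a $k$-anti-power. Hence $2M<k(q+1)\leq2kq$.
\end{proof}

We use the prime number theorem, Mertens' estimates, the bound $h/\varphi(h)\ll A(h)$, and the fact that $n$ has $n^{o(1)}$ divisors. We also need Selberg's upper bound sieve \cite[Chapter 3]{HR} in the following form.

\begin{fact}\label{FactSieve}
Let $\mathcal Q$ be a set of primes not exceeding $y$. Suppose that, for every product $e\leq y^2$ of distinct primes in $\mathcal Q$, a finite sequence of integers has $X/e+O(E)$ terms divisible by $e$. The number of terms with no prime factor in $\mathcal Q$ is then
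\[\ll X\prod_{p\in\mathcal Q}(1-1/p)+Ey^2.\]
In particular, for $y\geq1$, the number of positive integers $d\leq y$ coprime to $h$ is $\ll y\prod_{p\mid h,\,p\leq y}(1-1/p)$.
\end{fact}

\section{Upper Bounds for $N(\ell,k)$}
If two blocks of length $m$ are equal, then $m$ divides the distance between two occurrences of a long factor. These distances lie in a small number of arithmetic progressions, and we look for an $m$ that divides none of them. Choosing a random prime, as in hashing \cite{FKS}, loses a factor of $\log k$. We will instead multiply a random prime by a random integer with many small prime factors. The first two lemmas prepare this choice.

Let $Y$ be large, put $u_j=e^{-j}\log Y$, and let $J$ be the largest integer with $u_J\geq10\log\log Y$. For $0\leq j<J$, let $\cP_j$ be the set of primes with $u_{j+1}<\log p\leq u_j$, and give these primes the weight $\theta(p)=\theta_j=(j+1)^5$. Put $\cP=\bigcup_j\cP_j$. Since $J\leq\log\log Y$, every $p\in\cP$ satisfies
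\begin{equation}\label{EqTheta}
(\log Y)^{10}<p\leq Y\quad\text{and}\quad\theta(p)\leq(\log p)^5.
\end{equation}
Let $\mathcal D$ be the set of products of distinct primes in $\cP$, and extend $\theta$ multiplicatively to $\mathcal D$. Define
\[\Theta=\prod_{p\in\cP}\left(1+\frac{\theta(p)}p\right)\quad\text{and}\quad\Delta(t)=\max_x\sum_{\substack{r\mid t\\ x\leq\log r\leq x+1}}\theta(r)\qquad(t\in\mathcal D).\]
This is a weighted form of Hooley's function \cite{Hooley}. The unweighted function has an unbounded mean value \cite{HT}, and the growing weights $\theta_j$ are there to remove that loss.

\begin{lemma}\label{LemDelta}
We have $\sum_{t\in\mathcal D}\Delta(t)/\varphi(t)\ll\Theta$.
\end{lemma}
\begin{proof}
Choose $t$ by including each $p\in\cP$ independently with probability $(1+\theta(p))/(p+\theta(p))$. Given $t$, choose $d$ by keeping each prime of $t$ independently with probability $1/(1+\theta(p))$. Let $Q(t)$ be the largest conditional probability that $\log d$ lies in a closed interval of length $1$. Writing $r=t/d$ gives $\Delta(t)=Q(t)\prod_{p\mid t}(1+\theta(p))$. The sum in the lemma therefore equals
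\[\Theta\prod_{p\in\cP}(1-1/p)^{-1}\,\E Q(t),\]
and it suffices to prove that $\E Q(t)\ll u_J/u_0$.

For a measure $\sigma$ on $(0,\infty)$, let $\CP(\sigma)$ be the law of the sum of the points of a Poisson process with intensity $\sigma$. If $\sigma$ is $dx/x$ on $(0,u_j]$, this law has density $K_j(x)=c\rho(x/u_j)/u_j$, where $\rho$ is Dickman's function and $c>0$ is absolute \cite{ABT}. We only need to know that $K_j$ is right-continuous, vanishes for $x<0$, equals $c/u_j$ on $[0,u_j]$, and then decreases to $0$. We have $K_j=\pi_j*K_{j+1}$, where $\pi_j=\CP(\sigma_j)$ and $\sigma_j$ is $dx/x$ on $(u_{j+1},u_j]$.

Let $\mu_j$ be the conditional law, given $t$, of the logarithm of the $\cP_j$-part of $d$. The random measures $\mu_j$ are independent. Let $f_j$ be the distribution function of the signed measure $\mu_j-\pi_j$. We claim that
\begin{equation}\label{EqKolm}
\E\sup|f_j|\ll\eta_j,\quad\text{where }\eta_j=\theta_j^{-1/2}+u_j^{-1}.
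\end{equation}
Let $\sigma_j'$ have mass $1/(1+\theta_j)$ at $\log p$ for each $p\in\cP_j$ dividing $t$. Replacing Bernoulli variables by Poisson variables shows that the total variation distance from $\mu_j$ to $\CP(\sigma_j')$ is at most $(1+\theta_j)^{-2}$ times the number of these primes. This has expectation $O(1/\theta_j)$. Next, put $\tau=\sigma_j'-\sigma_j$. The derivative of $\CP(\sigma_j+s\tau)$ with respect to $s$ is its convolution with $\tau-\tau(\mathbb R)\delta_0$. Thus the distribution functions of $\CP(\sigma'_j)$ and $\pi_j$ differ by at most $\sup_y|\tau((y,\infty))|$. By Mertens' estimate and \eqref{EqTheta}, $\E\tau((y,\infty))\ll1/u_j$ uniformly in $y$. The numbers $\sigma_j'((y,\infty))$ are partial sums of independent variables of total variance $O(1/\theta_j)$, so Doob's maximal inequality completes the proof of \eqref{EqKolm}.

A sum of points in $(0,u_j]$ can exceed $iu_j$ only if there are more than $i$ points. Hence we also have $\E\sup_{y\geq iu_j}|f_j(y)|\ll2^i/i!$. Taking the geometric mean of this bound and \eqref{EqKolm}, we find that
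\[\E\omega_j\ll\eta_j^{1/2},\quad\text{where }\omega_j=\sum_{i\geq0}\sup_{y\geq iu_j}|f_j(y)|.\]

Now put $\nu_j=\mu_0*\cdots*\mu_{j-1}$ and $a_j=\sup(\nu_j*K_j)$, so that $a_0=c/u_0$. The measure $\nu_j$ gives mass at most $u_ja_j/c$ to every closed interval of length $u_j$. Since $f_j$ vanishes on the negative axis, $\sup|\nu_j*f_j|\leq u_ja_j\omega_j/c$. We have
\[\nu_{j+1}*K_{j+1}=\nu_j*K_j+\nu_j*f_j*dK_{j+1},\]
and the signed measure $dK_{j+1}$ has total variation $2c/u_{j+1}$. It follows that $a_{j+1}\leq a_j(1+2e\omega_j)$. The variables $a_j$ and $\omega_j$ are independent, and $\sum_{j<J}\eta_j^{1/2}\ll1$. Therefore $\E a_J\ll1/u_0$. Finally, $Q(t)\leq u_Ja_J/c$.
\end{proof}

We transfer this estimate to short progressions by the method of Erd\H os \cite{Erdos} and Shiu \cite{Shiu}; see also \cite{NT}. We give the argument because our weights are unbounded.

\begin{lemma}\label{LemShiu}
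Let $\cS\subseteq[1,Y^K]$ be an arithmetic progression of integers with difference $q$ and $X\geq Y^5$ terms. Let $t(n)$ be the product of the primes in $\cP$ that divide $n$ but not $q$. Then
\[\sum_{n\in\cS}\Delta(t(n))\ll_K X\Theta\,\frac{\log\log Y}{\log Y}.\]
\end{lemma}
\begin{proof}
For coprime $t,t'\in\mathcal D$, the definition of $\Delta$ gives
\begin{equation}\label{EqSub}
\Delta(tt')\leq\Delta(t)\prod_{p\mid t'}(1+\theta(p)).
\end{equation}
Write $t(n)=tt'$, where $t$ is the product of as many of the smallest primes of $t(n)$ as possible subject to $t\leq Y^2$. If $t'=1$, put $v=1$. Otherwise $t>Y$, and we let $v$ be the positive integer for which the least prime of $t'$ lies in $(Y^{1/(v+1)},Y^{1/v}]$. In both cases $t'$ has at most $K(v+1)$ prime factors, each of weight at most $(1+\log(v+1))^5$. Hence
\[\Delta(t(n))\leq\Delta(t)\exp(O_K(vA(v))).\]

Fix $v$ and $t$. The corresponding $n$ are multiples of $t$ and are divisible by no $p\in\cP$ with $p\leq Y^{1/(v+1)}$ and $p\nmid qt$. By \eqref{EqTheta}, the primes in $\cP$ that divide $q$ have reciprocal sum $O_K(1)$. Fact \ref{FactSieve} shows that the number of such $n$ is
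\[\ll_K\frac{X}{\varphi(t)}\cdot\frac{v\log\log Y}{\log Y}.\]

Now fix only $v$, and put $\alpha=v\log v/(2\log Y)$. Each $t$ that occurs has all its primes at most $Y^{1/v}$ and satisfies $t^\alpha\geq v^{v/2}$. Expand $t^\alpha=\sum_{t_1\mid t}\prod_{p\mid t_1}(p^\alpha-1)$. By \eqref{EqSub} and Lemma \ref{LemDelta}, the sum of $\Delta(t)/\varphi(t)$ over these $t$ is
\[\ll v^{-v/2}\,\Theta\exp\Bigg(\sum_{p\in\cP,\ p\leq Y^{1/v}}\frac{(1+\theta(p))(p^\alpha-1)}{p-1}\Bigg).\]
In this range $p^\alpha-1\leq\sqrt v\,\alpha\log p$, and $\sum\theta(p)(\log p)/p\ll(\log2v)^5(\log Y)/v$. The exponent is therefore $O(\sqrt v(\log2v)^6)$. The lemma follows because $\sum_vv^{1-v/2}\exp(O_K(vA(v)))$ converges.
\end{proof}

We can now find the first layer of periodic factors.

\begin{proposition}\label{PropFirst}
For each $\varepsilon>0$, there is a constant $C$ with the following property. Let $k\geq3$ and $M\geq k^{2+\varepsilon}$. If a word of length $4kM$ has no prefix that is a $k$-anti-power, then it has a factor of length $2M$ with a period less than $Ck^2A(M)$.
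\end{proposition}
\begin{proof}
Implied constants in this proof may depend on $\varepsilon$ but not on $C$. Suppose there is no such factor. Then $2M\geq C$, so we can make $M$ large by taking $C$ large.

Cut the word into $4k$ pieces $V_0,V_1,\ldots$ of length $M$, and let $q_u$ be the least period of $V_uV_{u+1}$. Let $\cS_{u,v}$ be the set of $n\geq1$ such that $V_uV_{u+1}$ occurs at position $uM+n$ and $(v-1)M<uM+n\leq vM$. Such an occurrence contains $V_v$. By Lemma \ref{LemOcc}, $\cS_{u,v}$ lies in a progression with difference $q_u$ and at most $M/q_u+1$ terms. For each $m\in(3M,4M]$, two of the first $k$ blocks of length $m$ are equal, and the earlier one contains some $V_uV_{u+1}$. Thus every such $m$ divides an element of some $\cS_{u,v}$.

Put $Y=M^\eta$, where $0<\eta\leq\varepsilon/(7(2+\varepsilon))$, so that $k^2Y^7\leq M$. Choose $r\in\mathcal D$ with probability $\theta(r)/(r\Theta)$. Equivalently, include each $p\in\cP$ independently with probability $\theta(p)/(p+\theta(p))$. We have $\E\log r\leq2\sum_j\theta_ju_j$, which is at most an absolute constant times $\log Y$. Fix $\eta$ small enough that $r\leq M^{1/4}$ with probability at least $1/2$. When this event occurs, choose a prime $P\in(3M/r,4M/r]$ uniformly and put $m=rP$. Otherwise, leave $m$ undefined. Given $r$, each $P$ has probability $O(r(\log M)/M)$. We will obtain a contradiction by showing that $m$ is defined and divides an element of some $\cS_{u,v}$ with probability less than $1/2$.

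The value of $m$ determines $r$ and $P$, and $\theta(r)\leq M^{o(1)}$ by \eqref{EqTheta}. Each value of $m$ therefore has probability at most $M^{-1+o(1)}$. The sets $\cS_{u,v}$ with $q_u>M/2$ have $O(k^2)$ elements altogether, so they contribute at most $k^2M^{-1+o(1)}=o(1)$.

Next, fix a value $q\leq M/2$ taken by some $q_u$, and let $n_q$ be the number of pieces with least period $q$. By Lemma \ref{LemOcc}, at most $n_q^2$ nonempty sets $\cS_{u,v}$ have $q_u=q$. Put $s=\gcd(r,q)$. Since $q$ has $O(\log Y)$ prime factors, \eqref{EqTheta} gives
\[\E\sqrt s\leq\prod_{p\in\cP,\ p\mid q}\left(1+\frac{\theta(p)}{\sqrt p}\right)\ll1.\]
The same product bound shows that, given $s$, each value $r'$ of $r/s$ has probability $O(\theta(r')/(r'\Theta))$.

An integer $n\leq4kM$ has at most two prime factors $P>M^{3/4}$. For each of them, the condition $3M<sr'P\leq4M$ confines $\log r'$ to an interval of length less than $1$. Consequently,
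\[\Pr(m\text{ divides }n\mid s)\ll\frac{s\log M}{M\Theta}\,\Delta(t(n)).\]
Extend $\cS_{u,v}$ to a progression in $[1,M^3]$ with $\lceil M/q+Y^5\rceil$ terms, and apply Lemma \ref{LemShiu}. Given $s$, the probability that $m$ divides an element of $\cS_{u,v}$ is
\[\ll sA(M)\left(\frac1q+\frac{Y^5}M\right)\leq\frac{s\xi}{k^2},\quad\text{where }\xi=\frac1C+\frac1Y.\]
The conditional probability for all sets with $q_u=q$ is thus $\ll\min\{1,s\xi n_q^2/k^2\}\leq\sqrt{s\xi}\,n_q/k$. Average over $s$ and sum over $q$. Since $\sum_qn_q\leq4k$, the total is $O(\sqrt\xi)$. This gives the contradiction when $C$ is large.
\end{proof}

To study the factor supplied by Proposition \ref{PropFirst}, we work modulo its period. The relevant distances now form two-dimensional progressions, which are large enough to be sieved directly.

\begin{lemma}\label{LemLattice}
Let $k$ be large, and let $M,q,q',a$ be integers with $k^2\leq M\leq q\leq k^2\log k$ and $q'\geq k$. The number of primes $m\in(3M,4M]$ such that $m\nmid q$ and
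\begin{equation}\label{EqCong}
dm\equiv a+jq'\pmod q
\end{equation}
for some integers $1\leq d<k$ and $0\leq j\leq M/q'$ is
\[\ll\frac{kM^2A(q'/k)}{qq'\log k}+k^{1.95}.\]
\end{lemma}
\begin{proof}
Put $T=M/q'$. There are $O((T+1)k)$ possible values of $dm$, and each has at most one prime factor greater than $3M$. This settles the case $T<k^{0.9}$, so assume $k^{0.9}\leq T\leq k\log k$.

Put $G=\gcd(q,q')$, $g=\gcd(a,G)$, and $h=G/g$. Since $m$ is coprime to $G$, any solution has $d=gd_1$ with $\gcd(d_1,h)=1$. Fix a $d$ that has a solution $(m_0,j_0)$. Every solution for this $d$ has the form $(m_0+hx,j_0+y)$, where $(x,y)$ belongs to the lattice
\[\Lambda=\{(x,y)\in\Z^2: d_1x\equiv yq'/G\pmod{q/G}\}\]
and has norm $\max\{|x|h/M,|y|/T\}\leq1$. The lattice has determinant $q/G$, and its first coordinate takes every integer value. Gauss reduction, after rescaling the axes, gives a basis $(x_1,y_1),(x_2,y_2)$ with norms $\rho_1\leq\rho_2$ such that
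\[\frac1{\rho_1\rho_2}\asymp X,\quad\text{where }X=\frac{gMT}q,\]
and such that the coefficients $c_1,c_2$ of any lattice vector of norm at most $1$ satisfy $|c_i|\ll1/\rho_i$. Note that $\gcd(x_1,x_2)=1$.

\noindent{\bf Case 1:} $\rho_2\leq k^{-0.01}$. Consider the integers $m_0+h(c_1x_1+c_2x_2)$ as $(c_1,c_2)$ ranges over this rectangle of coefficients. There are $X'\asymp X$ terms. If $e\leq k^{0.002}$ is coprime to $h$, then exactly a proportion $1/e$ of the pairs modulo $e$ give a multiple of $e$. The number of terms divisible by $e$ is therefore $X'/e+O(X'e\rho_2)$. Sieving by the primes up to $k^{0.001}$ that do not divide $h$, we see that $O(Xh/(\varphi(h)\log k))$ values of $m$ occur.

Now sum over $d_1<k/g$ coprime to $h$, using the last statement of Fact \ref{FactSieve}. The total contribution of this case is
\[\ll\frac{kMT}{q\log k}\prod_{p\mid h,\ p>k/g}(1-1/p)^{-1}.\]
We have $h\leq(k/g)(q'/k)$. If $k/g\leq q'/k$, the product is at most $h/\varphi(h)\ll A(q'/k)$. Otherwise $h<(k/g)^2$, and the product has at most one factor. This gives the first term of the asserted bound.

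\noindent{\bf Case 2:} $\rho_2>k^{-0.01}$. Here $\rho_1\ll k^{0.01}q/(MT)$. Write $dhx_1=y_1q'+iq$ with $i\in\Z$. Then $(y_1,i)\neq(0,0)$, and
\[|y_1|\leq\rho_1T\ll k^{0.02},\qquad|i|\leq\rho_1kM/q\ll k^{0.11}.\]
In particular, $\rho_1\geq\min\{1/T,1/k\}\geq k^{-1.01}$, so $d$ has $O((1+1/\rho_1)(1+1/\rho_2))=O(k^{1.02})$ solutions. Moreover, $y_1q'+iq\neq0$ because $|y_1|<T\leq q/q'$. Thus $d$ divides one of $O(k^{0.13})$ nonzero integers of size at most $k^3$, which leaves $O(k^{0.14})$ values of $d$. This case contributes $O(k^{1.16})$.
\end{proof}

\begin{proposition}\label{PropSecond}
Let $k$ be large, and suppose $\max\{k^2,k\ell\}\leq M\leq q\leq k^2\log k$. If a word of length $4kM$ with period $q$ avoids $\ell$-powers and $k$-anti-powers, then
\[M^2\ll qk\lambda\,A\!\left(\frac M{k\lambda}\right),\quad\text{where }\lambda=\min\{\ell,k\}.\]
\end{proposition}
\begin{proof}
Extend the word periodically in both directions; this creates no new factors of length $2M$. Let $m\in(3M,4M]$. Two blocks of length $m$ at some distance $dm$, with $1\leq d<k$, are equal. After translation by a multiple of $q$, the first starts in $[0,q)$. It contains the factor $U$ of length $2M$ starting at $uM$ for some $0\leq u\leq\lceil q/M\rceil$. By Lemma \ref{LemPeriod}, the least period $q'$ of $U$ is at least $M/\lambda\geq k$.

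Cover $[0,q)$ by $\lceil q/M\rceil$ intervals of length $M$. By Lemma \ref{LemOcc}, the starting positions of $U$ in each interval lie in a progression with difference $q'$. Hence $m$ satisfies \eqref{EqCong} for one of $O((q/M)^2)$ pairs $(a,q')$. There are $\gg M/\log k$ primes in $(3M,4M]$ that do not divide $q$. Since $A(x)/x$ is decreasing, Lemma \ref{LemLattice} gives
\[\frac M{\log k}\ll\frac{qk\lambda}{M\log k}\,A\!\left(\frac M{k\lambda}\right)+k^{1.95}(\log k)^2.\]
The last term is negligible because $M\geq k^2$.
\end{proof}

The two propositions together give the upper bound.

\begin{theorem}\label{ThmUpper}
Let $\varepsilon>0$. If $\ell,k\geq3$ and $\ell\geq k^\varepsilon$, then $N(\ell,k)\ll_\varepsilon\Phi(\ell,k)$.
\end{theorem}
\begin{proof}
We may assume $\varepsilon\leq1$. It is enough to treat $k\geq k_0$ for a large $k_0=k_0(\varepsilon)$, since smaller $k$ then satisfy $N(\ell,k)\leq N(\ell+k_0,k_0)\ll_\varepsilon\ell$. Write $A=A(k)$ and $B=B(k)$, and let $w$ avoid $\ell$-powers and $k$-anti-powers.

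First put $M=k\ell+\lceil2C\lambda k^2A\rceil$, where $C\geq1$ is the constant in Proposition \ref{PropFirst}. Then $M\geq k^{2+\varepsilon}$. We also have $M/\lambda\geq Ck^2A(M)$, because $A(M)\leq2A$ when $\ell\leq k^4$ and $M/A(M)\geq k^4$ when $\ell>k^4$. Lemma \ref{LemPeriod} and Proposition \ref{PropFirst} force
\[|w|<4kM\ll_\varepsilon\ell k^2+\lambda k^3A.\]

It remains to treat the case $\ell+\sqrt{\lambda kAB}<\lambda A$, in which $\lambda>k/A$. For a large absolute constant $D$, now put
\[M=\left\lceil Dk\left(\ell+\sqrt{\lambda kAB}\right)\right\rceil\quad\text{and}\quad\beta=\frac M{k\lambda}.\]
Then $M\geq\max\{k^2,k\ell\}$ and $D\leq\beta\leq2DA$. Suppose $|w|\geq8k^2M$. Apply Proposition \ref{PropFirst} with $\varepsilon=1$ and with $2kM$ in place of $M$. It gives a factor of length $4kM$ with a period $O(k^2A)$. Let $q$ be the least multiple of that period with $q\geq M$. For large $k$, Proposition \ref{PropSecond} applies and yields
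\[1\ll\frac{(M+k^2A)k\lambda A(\beta)}{M^2}\ll\frac{A(\beta)}\beta+\frac{k^3\lambda AB}{M^2}\leq\frac{A(D)}D+\frac1{D^2}.\]
The implied constants do not depend on $D$ once $k$ is large in terms of $D$. This is impossible for large $D$, so $|w|<8k^2M\ll\Phi(\ell,k)$.
\end{proof}

\section{Lower Bounds for $N_2(\ell,k)$}
We will rule out anti-powers by planting repetitions of the following kind.

\begin{definition}
An \emph{$m$-echo} is a pair of occurrences of a word of length $2m$ whose starting positions differ by a positive multiple of $m$.
\end{definition}

A word of length $km$ that contains an $m$-echo is not a $k$-anti-power, because the first occurrence contains a whole block and the second repeats it as a later block.

Until the proof of Theorem \ref{ThmLower}, we fix an integer $\ell\geq2$ and a large integer $n$, which will be a constant fraction of $k$. In this section, we write $\lambda=\min\{\ell,n\}$, $A=A(n)$, and $B=B(n)$. Periodic words are indexed by $\Z$.

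We control powers with a standard use of Thue's square-free ternary words \cite{Thue}. Suppose a word has period $q$, and let $S$ be a set of positions with $0\in S=S+q$. To \emph{punctuate} the word along $S$, overwrite the positions in $S\cap[0,q)$, in order, by a new letter $*$ followed by a square-free word on three more new letters, and repeat this with period $q$.

\begin{fact}\label{FactPunct}
Every $\ell$-power in the punctuated word has length at least $\ell q$ or is disjoint from $S$.
\end{fact}

Indeed, if the root contains $*$, then its length is a multiple of $q$. If it contains new letters but not $*$, then erasing the old letters produces a square in a square-free word.

\begin{definition}
Fix a positive integer $\kappa$. An \emph{$L$-tile} is a periodic word that contains no $\ell$-power of length at most $L$ and in which every factor of length $\kappa nm$ contains an $m$-echo whenever $\kappa nm\leq L$.
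\end{definition}

A tile remains a tile if $\kappa$ is increased. The simplest tiles are periodic words with sparse defects, as in the constructions of \cite{FRSZ,FRS}.

\begin{lemma}\label{LemTile}
Suppose $\kappa\geq18$, $n\leq g\leq2n$, $L\leq\ell n^2$, and $L<\lambda nh$, where $g$ and $h$ are positive integers. There is an $L$-tile on eight letters that has period $gh$ and no $\ell$-power shorter than $\ell gh$.
\end{lemma}
\begin{proof}
Write $h$ as a sum of integers between $\min\{h,\ell\}/3$ and $\ell$. Let $v$ be a square-free word of length $g-1$ on $\{1,2,3\}$. Punctuate the periodic word $\cdots0v0v\cdots$, with period $gh$, at $g$ times the partial sums. The words between the punctuation marks have the form $v(0v)^{e-1}$ with $e\leq\ell$, and these contain no $\ell$-power. By Fact \ref{FactPunct}, every $\ell$-power has length at least $\ell gh>L$.

Suppose $\kappa nm\leq L$. Since $L\leq n^2\min\{h,\ell\}$, the marks are at least $6m$ apart. Among any $4m+1$ consecutive integers $x$, at most $2m$ have a mark in $[x,x+2m)$, and at most $2m$ have a mark in $[x+gm,x+gm+2m)$. Any remaining $x$ gives an $m$-echo. Thus each factor of length $(g+6)m\leq\kappa nm$ contains one.
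\end{proof}

The next lemma is the source of both iterated logarithms. It says that echoes are needed only at distances from a sparse set of residue classes. For a positive integer $z$, let $H_z=\prod_{3\leq p\leq z}p^z$. Let $R_z$ be the set of integers that are coprime to $H_z$ or divisible by $p^z$ for some prime $3\leq p\leq z$. This set is periodic modulo $H_z$. Its density $\delta_z$ satisfies
\[\delta_z\leq\prod_{3\leq p\leq z}(1-1/p)+z3^{-z}\ll\frac1{\log2z}.\]
Note that $H_1=\delta_1=1$.

\begin{lemma}\label{LemCover}
For every positive integer $m$, there is some $D\in R_z$ with $m\leq D<2m$ and $m\mid H_zD$.
\end{lemma}
\begin{proof}
If $m\in R_z$, take $D=m$. Otherwise $m=sm'$, where $s\mid H_z$ and $\gcd(m',H_z)=1$. Take $D=2^jm'$ with $s\leq2^j<2s$.
\end{proof}

We now describe how to assemble tiles of all sizes into one word. Put $b=2^{11}$.

\begin{definition}
An \emph{$L$-kit for $q$} consists of positive integers $z,g_1,g_2,h$ and $L$-tiles $Z_1,Z_2$ such that
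\begin{itemize}
\item $H_z$ divides $g_1$, $g_2$, and $h$;
\item $g_2\leq\kappa n$ and $b^4\leq g_2-g_1\leq q/L$;
\item for $i=1,2$, the number $g_ih$ is a period of $Z_i$ and divides $q$.
\end{itemize}
The \emph{cost} of the kit is $\delta_zh$, the number of residues of $R_z$ modulo $h$.
\end{definition}

\begin{proposition}\label{PropAssemble}
For each $\kappa$, there is a positive integer $C$ with the following property. Let $1\leq M\leq q$, where $q$ is an integer. Suppose that for every real $L\in[1,M]$, there is an $L$-kit for $q$ on a fixed alphabet whose cost is at most
\begin{equation}\label{EqCost}
\max\left\{1,\ \kappa\,\frac{\min\{q,nL\}}M\left(\frac ML\right)^{1/11}\right\}.
\end{equation}
Then there is a word $W$ with period $q$, using four more letters, such that no $\ell$-power in $W$ is shorter than $\ell q$ and every factor of length $Cnm$ contains an $m$-echo whenever $m\leq M/C$.
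\end{proposition}
\begin{proof}
Give each element of $\Z/b\Z$ a label consisting of a \emph{color} in $\{1,2,3,4\}$ and a \emph{bit} in $\{0,1\}$. We do this so that, for each $e\neq0$, every ordered pair of labels occurs on some pair $(a,a+e)$. For each $e\neq0$ there are $b/2$ disjoint pairs of this form, so a random labeling fails with probability at most $64b(63/64)^{b/2}<1$.

Put $L_j=qb^{-j}$. A \emph{cell of depth $j$} is an interval $[uL_j,(u+1)L_j)$ with $u\in\Z$. For $j\geq1$, the $j$th \emph{digit} of a real number $x$ is $\lfloor x/L_j\rfloor\bmod b$. Digits $1,\ldots,j$ are constant on this cell and spell $u\bmod b^j$ in base $b$. Let $C_0=(2b^5\kappa)^{11/10}$, and choose $J$ with $M/(bC_0)<L_J\leq M/C_0$. A \emph{slot of color $i\in\{1,2\}$} is a cell of some depth $j>J$, with $L_j\geq2$, whose $j$th digit has color $i$ and whose digits $J+1,\ldots,j-1$ have colors in $\{3,4\}$. Distinct slots are disjoint.

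Fix such a depth $j$ and an $L_j$-kit. Choose $\rho$ with
\[(g_2-g_1)L_j\leq L_\rho<b(g_2-g_1)L_j,\]
so that $0\leq\rho\leq j-4$. Call digits $\rho+1,\ldots,\rho+4$ \emph{special}. A slot of depth $j$ is \emph{active} if one of its special digits has bit $1$. Let $\omega\geq0$ be least with $L_\omega\leq nL_j$. The \emph{address} of the slot consists of the colors of digits $J+1,\ldots,j-1$ and the values of the nonspecial digits among $\omega+1,\ldots,J$. The number of possible addresses is at least $1$ and at least
\[2^{j-J-1}b^{J-\omega-4}\geq\frac1{2b^5}\left(\frac{L_J}{L_j}\right)^{1/11}\frac{\min\{q,nL_j\}}{L_J}.\]
By the choice of $C_0$, it is at least the cost of the kit. We may therefore map the addresses onto the residues of $R_z$ modulo $h$.

Consider a slot of depth $j$ and color $i$. If it is active and its address is mapped to $f$, write $Z_i(x+g_if)$ at each of its integer positions $x$. If it is not active, write $Z_i(x)$. Do this at every depth. Then punctuate at the first position of each slot and at all positions outside the slots. The resulting word $W$ has period $q$. Fact \ref{FactPunct} and the definition of a tile give the assertion about $\ell$-powers.

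It remains to show that, for $m<L_{J+2}$, every factor of length $Cnm$ contains an $m$-echo when $C$ is large in terms of $\kappa$.

\noindent{\bf Case 1:} $\kappa nm+2\leq L_{J+1}$. Let $j>J$ be largest with $L_j\geq\kappa nm+2$. Each cell of depth $j-1$ lies in a slot or contains a slot of depth $j$. It therefore contains $\kappa nm$ consecutive letters of an $L$-tile with $L\geq L_j$, and hence an $m$-echo. These cells have length $O_\kappa(nm)$.

\noindent{\bf Case 2:} $\kappa nm+2>L_{J+1}$. Choose $j>J$ with $L_{j+2}\leq m<L_{j+1}$, and use the kit of depth $j$. Take $D$ from Lemma \ref{LemCover}. Then
\[L_{\rho+3}<(g_2-g_1)D<2L_{\rho+1}.\]
Thus, for some $i\in\{1,2\}$, the number $p=g_iD$ is at distance more than $L_{\rho+4}$ from $L_\rho\Z$. Consequently, for every $x$, the numbers $x$ and $x+p$ differ in a special digit. Note that $p$ is a multiple of $m$ and that $p\leq2\kappa nm$.

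Let $e$ be an integer nearest to $p/L_j$, and fix an address that is mapped to $D\bmod h$. We choose the digits of a cell $u$ of depth $j$, starting from the least significant. At each step, the earlier choices determine the difference between the current digits of $u+e$ and $u$. If this difference is nonzero, we can prescribe both labels. If it is zero, we can prescribe their common label.

In this way, give digit $j$ color $i$ in both cells, and give digits $J+1,\ldots,j-1$ the colors in the address in both cells. At each special digit, use the bits $(1,0)$ if the difference is nonzero and $(0,0)$ otherwise. Give the nonspecial digits $\omega+1,\ldots,J$ of $u$ the values in the address. Both $u$ and $u+e$ are then slots of color $i$.

The translate of slot $u$ by $p$ overlaps slot $u+e$ in an interval of length at least $L_j/2\geq2m+2$. The two slots must therefore differ in a special digit, so $u$ is active and $u+e$ is not. Apart from the first position of the overlap, we have
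\[W(x)=Z_i(x+g_iD)=W(x+p),\]
which gives an $m$-echo. We imposed no conditions on the digits up to $\min\{\omega,\rho,J\}$. Hence such an echo starts in every cell of that depth, and these cells have length $O_\kappa(nm)$.
\end{proof}

We apply Proposition \ref{PropAssemble} twice. The first application builds the largest tiles used in the second.

\begin{proposition}\label{PropWord}
There is an absolute constant $C$ such that the following holds for large $n$. Put
\[M=n^2\min\left\{\lambda A,\ \max\left\{\ell,\sqrt{\lambda nAB}\right\}\right\}.\]
For arbitrarily large $Q$, there is a word on sixteen letters with period $Q$ that has no $\ell$-power shorter than $\ell Q$ and in which every factor of length $Cnm$ contains an $m$-echo whenever $m\leq M/C$.
\end{proposition}
\begin{proof}
Put $z=\lfloor(\log n)^{1/3}\rfloor$, $z'=\lfloor(\log A)^{1/3}\rfloor$, $H=H_z$, and $H'=H_{z'}$. Since $H_z\leq z^{z^2}$, we have
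\[H=n^{o(1)},\quad\delta_z\ll1/A,\qquad b^4\leq H'=A^{o(1)},\quad\delta_{z'}\ll1/B,\]
and $H'\mid H$. By the Chinese remainder theorem, there are $g$ and $g'=g+H'$ in $[n,2n]$ with $H^2\mid g$ and $(H+1)\mid g'$.

We construct an $L$-kit for each $L\in[1,M]$, with an absolute value of $\kappa$. The periods of the tiles will be bounded in terms of $n$, so the conditions involving $Q$ hold when $Q$ is a large factorial. Put $h_0=nAL/M$. Since $M\leq\lambda n^2A$, we have $L\leq\lambda nh_0$.

\noindent{\bf Case 1:} $L\leq\ell n^2$. For any integer $h>h_0$, Lemma \ref{LemTile} gives an $L$-tile with period $gh$. Use it as both $Z_1$ and $Z_2$, with $(g_1,g_2)=(g,2g)$. If $h_0\geq H$, let $h$ be the least multiple of $H$ greater than $h_0$, and use the parameter $z$. The cost is at most $2\delta_zh_0\ll nL/M$. If $h_0<H$, let $h=\lfloor h_0\rfloor+1$, and use the parameter $1$. The cost is at most $\max\{1,2h_0\}$. This satisfies \eqref{EqCost} because $M/L>n/H\geq A^{11}$.

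\noindent{\bf Case 2:} $L>\ell n^2$. Here $M>\ell n^2$, so
\begin{equation}\label{EqM}
M^2\leq\lambda n^5AB.
\end{equation}
Put $\beta=L/(\lambda n^2)$, and note that $1<\beta\leq AL/M\leq A$. Let $y$ be the least power of $2$ greater than $AL/M$. We will apply Proposition \ref{PropAssemble} with period $q=gg'y$ and with $M'=L/n=\lambda n\beta$ in place of $M$. By \eqref{EqM},
\begin{equation}\label{EqRoom}
\frac q{M'}\geq\frac{n^3A}M\geq\max\left\{\frac\beta B,\sqrt{\frac AB}\right\}\geq\max\left\{\frac\beta B,H'\right\}.
\end{equation}

For each $L'\in[1,M']$, we form an $L'$-kit for $q$ with $(g_1,g_2)=(g,g')$ and with tiles from Lemma \ref{LemTile}. Observe that $L'\leq\ell n^2$ and that $g'-g\leq q/L'$ by \eqref{EqRoom}. If $L'<\lambda n$, use $h=1$ and the parameter $1$, at cost $1$. Otherwise, use the parameter $z'$, and let $h$ be the least number of the form $2^aH'$, with $a\geq0$, that exceeds $\beta$. Then $L'<\lambda nh$. Since $2^a\mid y$ and $H'$ divides both $g$ and $g'$, the periods $gh$ and $g'h$ divide $q$. The cost is $O(\beta/B+H')$. This is $O(q/M')$ by \eqref{EqRoom}, and it is $O(nL'/M')$ because $nL'/M'\geq n/A$.

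Proposition \ref{PropAssemble} now gives a word on twelve letters with period $q$. Since $\ell q\geq\ell n^2y>L$ and $M'=L/n$, this word is an $L$-tile for a larger absolute value of $\kappa$. Factor its period as
\[q=Gh,\quad\text{where }G=\frac gH(H+1)\text{ and now }h=Hy\,\frac{g'}{H+1}.\]
Both $G$ and $h$ are multiples of $H$, and $n\leq G\leq4n$. Use this tile as both $Z_1$ and $Z_2$, with $(g_1,g_2)=(G,2G)$ and the parameter $z$. The cost is at most $2\delta_zny\ll nL/M$.

We have found all the required kits for $Q$, and a second application of Proposition \ref{PropAssemble} finishes the proof.
\end{proof}

To pass to two letters when $\ell$ is very small, we use a result of Brandenburg \cite{Brandenburg}: for every finite alphabet, there is a uniform morphism that sends square-free words to cube-free binary words.

\begin{theorem}\label{ThmLower}
For all $\ell,k\geq3$, we have $N_2(\ell,k)\gg\Phi(\ell,k)$.
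\end{theorem}
\begin{proof}
The word $0^{\ell-1}$ handles bounded $k$, so assume $k$ is large. Put $\ell'=\max\{2,\lfloor\ell/6\rfloor\}$. We first choose a uniform morphism $\psi$ from sixteen letters to two, of bounded length $c$, that sends $\ell'$-power-free words to $\ell$-power-free words. If $\ell<12$, use Brandenburg's morphism. If $\ell\geq12$, encode the letters by the binary words of length $4$. In that case $\ell\geq4(\ell'+1)$, so a power $u^\ell$ in the image contains $(u^4)^{\ell'+1}$. This contains an $\ell'$-power with root length $4|u|$ that starts at the beginning of a code word, and that power decodes to an $\ell'$-power.

Let $W$, $M$, and $C$ come from Proposition \ref{PropWord} with $\ell'$ in place of $\ell$, with $n=\lfloor k/(c(C+1))\rfloor$, and with $Q\geq kM$. For $m\leq M/C$, each factor of $\psi(W)$ of length $km$ contains the image of a factor of $W$ of length $Cnm$. The image of an $m$-echo contains an $m$-echo. Hence the first $\lfloor kM/C\rfloor$ letters of $\psi(W)$ avoid both $\ell$-powers and $k$-anti-powers. Since $n\asymp k$ and $\ell'\asymp\ell$, the number $kM$ has the order of the second term of $\Phi(\ell,k)$.

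For the first term, repeat the argument with the word from Lemma \ref{LemTile}, taking $L=\ell'n^2$ and $h$ large. This word has the same properties with $M=\ell'n$ and $C=18$, so $N_2(\ell,k)\gg\ell k^2$.
\end{proof}

The same words show how far a power-free word can be from the linear behavior found in \cite{Defant}.

\begin{corollary}\label{CorPrefix}
There is an infinite cube-free binary word $x$ such that $\min AP(x,k)\gg k^2A(k)$ for all $k\geq3$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{PropWord} with $\ell=2$ and with $n$ running through the large powers of $2$. For each such $n$, we obtain a square-free word of length $O(n^3A(n))$ that contains an $m$-echo for every $m\leq n^2A(n)/C$. Concatenate these words in order, separating them by successive letters of a square-free word on three new letters. The result is square-free, and we let $x$ be its image under Brandenburg's morphism. Given $m$, let $n$ be the least of our parameters with $m\leq n^2A(n)/C$, so that $m\gg n^2A(n)$. A prefix of $x$ of length $O(nm)$ contains an $m$-echo. Thus $m\in AP(x,k)$ implies $k\ll n$.
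\end{proof}

\section{Concluding Remarks}
Theorems \ref{ThmUpper} and \ref{ThmLower} determine the order of $N(\ell,k)$ when $\ell\geq k^\varepsilon$. For smaller $\ell$, a gap remains. In the proof of Proposition \ref{PropFirst}, the sets $\cS_{u,v}$ of an $\ell$-power-free word have $O(\ell k^2)$ elements altogether, and each element has at most one prime factor in $(3M,4M]$. This gives $N(\ell,k)\ll\ell k^3\log k$ for $\ell\leq k$, whereas our lower bound for $\ell=k^{o(1)}$ is $\ell k^3\log\log k$. We expect the lower bound to be correct.

\begin{conjecture}
We have $N(\ell,k)\asymp\Phi(\ell,k)$ uniformly for all $\ell,k\geq3$. In particular, $N(3,k)\asymp k^3\log\log k$.
\end{conjecture}

The obstacle is that the progressions in Proposition \ref{PropFirst} have only about $\ell$ terms, too few for Lemma \ref{LemShiu}. For bounded $\ell$, one meets the following question about integers. Given $k$ distinct integers in $[1,k^4]$, is there always a modulus $m\ll k^2\log\log k$ modulo which they are distinct?

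Burcroff \cite{Burcroff} asked how $N(k,k)$ depends on the alphabet. Our results show that the alphabet affects it by at most a constant factor, but we do not know whether $N(k,k)/N_2(k,k)$ tends to $1$. We also do not know whether $N(k,k)/\Phi(k,k)$ converges. The corresponding ratios for the Thue-Morse word oscillate \cite{Defant}.

\end{document}
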